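\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\al}{\overline{\alpha}}

\title{On the greatest upper density of a geometric-progression-free set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rankin found a set of density about $0.7197$ with no three terms in geometric
progression. McNew proved that the supremum $\al$ of the upper densities of
such sets is effectively computable, and used three computer searches to show
that $0.730027<\al<0.772059$. We give short, self-contained proofs of
computability, with a smaller running time, and of the bound $\al>0.7302$.
Neither uses a computer. For the upper bound the simplification is only
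partial. We prove $\al<0.8$ by hand, and $\al<0.7712$ from the output of two of
the three searches.
\end{abstract}
\maketitle

\section{Background}

A \emph{progression} will mean a triple of positive integers $a<b<c$ with
$ac=b^2$, so that rational ratios are allowed. Let $\al$ be the supremum of the
upper densities of the progression-free sets of positive integers, and let
$g(N)$ be the largest size of a progression-free subset of $\{1,\dots,N\}$.
The basic example comes from \cite{Rankin}.

\begin{theorem}[Rankin]
Let $G$ be the set of positive integers in which the exponent of every prime
has only the digits $0$ and $1$ in base $3$. Then $G$ is progression-free and
has density
\[
\rho=\prod_p\Bigl(1-\frac1p\Bigr)\prod_{i\ge0}\bigl(1+p^{-3^i}\bigr)>0.71974.
\]
\end{theorem}

Indeed, an equation $e+e''=2e'$ among such exponents involves no carries, and
so forces $e=e'=e''$. The density follows from the Chinese remainder theorem
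for the primes up to $s$, on letting $s\to\infty$ and using
\begin{equation}\label{squares}
\#\{n\le N: p^2\mid n\text{ for some prime }p>s\}
\le\sum_{j>s}\frac N{j^2}<\frac Ns .
\end{equation}

In the other direction, Riddell \cite{Riddell} proved $\al\le 6/7$, and
Nathanson and O'Bryant \cite{NO} lowered this to $0.84948$. Both sides were
then improved in \cite[Sections 4 and 5]{McNew}.

\begin{theorem}[McNew]\label{main}
We have $0.730027<\al<0.772059$. Moreover, for $0<\epsilon<1$ an approximation
to $\al$ with error at most $\epsilon$ can be found in time
$O\bigl(1.6538^{(-2\log_2\epsilon)^{1/\epsilon}}\bigr)$.
\end{theorem}

The numerical bounds there rest on exhaustive searches among the $3$-smooth
numbers up to $5832$, the $5$-smooth numbers up to $540$ and the $7$-smooth
numbers up to $150$. (A number is \emph{$s$-smooth} if it has no prime factor
above $s$.) Computability is deduced from a series over smooth numbers, tail
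estimates for that series and for an Euler product, and a hitting set
algorithm. We know of no other proof. The later papers \cite{OB,Divisor} place
parts of the method in general frameworks, but do not reprove these bounds.

In Section~\ref{lower} we obtain the lower bound from four small exchanges in
Rankin's set, with no search. In Section~\ref{computing} we show that
$g(M)/M$ already approximates $\al$ for one explicit $M$, so that brute force
on an interval meets the stated running time. These two parts of
Theorem~\ref{main} are proved in full and use no result of \cite{McNew}.

Section~\ref{upper} treats the upper bound, and here we fall short of an
independent proof. A counting argument replaces the $7$-smooth search and gains
more than that search did. Without any search it leads to $\al<0.8$. To pass
below $0.772059$ we still quote the output of McNew's other two searches.

Given $s$, write each positive integer as $dm$, where the \emph{smooth part}
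$d$ is $s$-smooth and the \emph{rough part} $m$ has no prime factor up to $s$.
The integers with a given rough part form an \emph{$s$-fiber}. The smooth parts
of a progression again satisfy $ac=b^2$, and so do the rough parts. This
decomposition is the starting point of \cite{McNew}, and was used earlier for
the pattern $\{n,2n,3n\}$ in \cite{GWS}.

\section{Improving on Rankin's Set}\label{lower}

We first reduce to finite sets by joining widely separated blocks, a device
from \cite{BBHS,McNew}.

\begin{prop}\label{blocks}
We have $\liminf g(N)/N\le\al\le\limsup g(N)/N$.
\end{prop}

\begin{proof}
The second inequality is clear. For the first, put $N_i=2^{3^i}$ and choose
progression-free sets $A_i\subset(N_{i-1}^2,N_i]$ with
$|A_i|\ge g(N_i)-N_i^{2/3}$. Suppose that $(a,b,c)$ is a progression in their
union, with $c\in A_i$. Then $b\ge\sqrt c>N_{i-1}$, so $b\in A_i$. Hence
$a=b^2/c>N_{i-1}$, so $a\in A_i$ too, which is impossible. The union is
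therefore progression-free, and it has the required upper density.
\end{proof}

As in \cite{McNew}, we keep Rankin's rule at the large primes and change it at
the small ones. If the prime $5$ is allowed to take part, a few changes are
enough, and nothing needs to be optimal.

\begin{theorem}
We have $\al>0.7302$.
\end{theorem}

\begin{proof}
Let $R$ be the set of $5$-smooth members of $G$, and let $C$ be the set of
members of $G$ coprime to $30$. The argument that gives the density of $G$
shows that $C$ has density $\rho/\sigma$, where
\[
\sigma=\prod_{p\le5}\prod_{i\ge0}\bigl(1+p^{-3^i}\bigr)<2.83 .
\]
The members of $R$ below $162$ are
\[
1,2,3,5,6,8,10,15,16,24,27,30,40,48,54,80,81,120,125,135.
\]
For each range $[u,v)$ below, form a set $E_j$ by making the indicated exchange
in $R\cap[1,v)$.
\[
\begin{array}{c|c|l|l}
 &[u,v)&\text{remove}&\text{insert}\\ \hline
E_1&[12,16)&3&9,12\\
E_2&[45,72)&5&25,45\\
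E_3&[72,80)&8,15&45,60,64,72\\
E_4&[80,162)&1,3,8,10,125&4,25,50,72,75,90
\end{array}
\]
The two ends of a progression have the same squarefree part. So we group each
$E_j$ by squarefree part, omit the groups with one member, and list the
geometric means of the pairs inside each group.
\[
\begin{array}{c|l|l}
 &\text{groups}&\text{means}\\ \hline
E_1&\{1,9\},\{2,8\}&3,4\\ \hline
E_2&\{1,16,25\},\{2,8\},\{3,27,48\},&4,5,9,12,\\
   &\{6,24,54\},\{10,40\}&18,20,36\\ \hline
E_3&\{1,16,64\},\{2,72\},\{3,27,48\},&4,8,9,12,15,\\
   &\{5,45\},\{6,24,54\},\{10,40\}&18,20,32,36\\ \hline
E_4&\{4,16,25,81\},\{2,50,72\},\{27,48,75\},\{5,80\},&8,10,12,18,\\
   &\{6,24,54\},\{40,90\},\{15,135\},\{30,120\}&20,36,45,60
\end{array}
\]
No $E_j$ contains one of its means, so all four are progression-free.

Let $E(x)=E_j\cap[1,x]$ if $x$ lies in the $j$th range, and let
$E(x)=R\cap[1,x]$ for all other $x$. The set
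\[
A=\bigcup_{m\in C}m\,E(N/m)\subset\{1,\dots,N\}
\]
is progression-free. Indeed, the rough parts of a progression in $A$ lie in $G$
and so are all equal to one $m$, and then the smooth parts form a progression
in $E(N/m)$.

By the first table, $|E(x)|-|R\cap[1,x]|$ is the number of the intervals
\[
[12,16),\qquad[45,162),\qquad[72,80),\qquad[90,125)
\]
that contain $x$. There are $(\rho/\sigma)(1/u-1/v)N+o(N)$ members $m$ of $C$
with $N/m\in[u,v)$. Comparing $A$ with $G\cap[1,N]$, we find that
\[
\lim_{N\to\infty}\frac{|A|}N
=\rho+\frac\rho\sigma\Bigl(\frac1{48}+\frac{13}{810}+\frac1{720}+\frac7{2250}\Bigr)
>0.71974\Bigl(1+\frac{0.0413}{2.83}\Bigr)>0.7302 .
\]
Proposition~\ref{blocks} completes the proof.
\end{proof}

The small numerical gain is incidental, since McNew's $5$-smooth search would
give about $0.7315$ if it were used in his construction.

\section{Upper Bounds}\label{upper}

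For a finite set $F$, let $\tau(F)$ be the least size of a set that meets every
progression in $F$. Write $\tau_s(x)$ for $\tau(F)$ when $F$ is the set of
$s$-smooth numbers up to $x$. McNew's method counts the omissions that are
forced inside each fiber. We add omissions forced between fibers, among
numbers that this count does not need. Nathanson and O'Bryant \cite{NO},
following Brown and Gordon \cite{BG}, used multiples of $(9,15,25)$ and
$(25,35,49)$ in this way. In place of single triples $(p^2,pq,q^2)$ we use all
the products of two primes from a given set.

\begin{prop}\label{primes}
If $t_1,t_2,\dots$ is a finite or infinite sequence with $\tau_5(t_i)\ge i$ for
each $i$, then
\[
\al\le1-\frac4{15}\sum_i\frac1{t_i}-0.0046 .
\]
\end{prop}

\begin{proof}
By truncation we may assume that the sequence is finite. Let
$A\subset\{1,\dots,N\}$ be progression-free, take $s=5$, and put
\[
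X_1=X_2=4,\qquad X_3=9,\qquad X_6=16,\qquad X_5=X_{10}=20 .
\]
Call $dm\le N$ \emph{spare} if its smooth part $d$ lies in
$D=\{1,2,3,5,6,10\}$ and $N/m<X_d$.

Deleting the spare numbers from a fiber of $\{1,\dots,N\}$ does not change its
value of $\tau$. To see this, divide the fiber by $m$ and put $x=N/m$. If
$x<20$, no multiple of $5$ lies in a progression. If $x<16$, the only possible
progressions are
\[
(1,2,4),\quad(2,4,8),\quad(1,3,9),\quad(4,6,9),\quad(3,6,12).
\]
So a spare number can lie in a progression only if $d=6$ and $9\le x<16$. In
that case $\{3,4\}$ meets every progression, while the two disjoint
progressions $(2,4,8)$ and $(1,3,9)$ survive the deletion. It follows that the
number of non-spare integers up to $N$ omitted by $A$ is at least
\[
\sum_{(m,30)=1}\tau_5(N/m)\ge\sum_i\#\{m\le N/t_i:(m,30)=1\}
=\frac{4N}{15}\sum_i\frac1{t_i}+O(1).
\]

For $d\in D$ and $k$ coprime to $30$, let $P=P(d,k)$ be the set of primes
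$p\ge7$ such that $k$ has no prime factor below $p$ and $N/X_d<kp^2\le N/d$.
The numbers $dkpq$ with $p\le q$ in $P$ are spare. Each of them determines
$(d,k,p,q)$, because $p$ and $q$ are the two smallest prime factors of its
rough part, counted with multiplicity. If $A$ contains exactly $r$ of the
numbers $dkp^2$ with $p\in P$, then it omits their $\binom r2$ geometric means.
So it omits at least
\[
|P|-r+\binom r2\ge|P|-1
\]
of the numbers $dkpq$. This gives at least one omission for each pair of
consecutive primes $u<v$ contained in $P$.

Such a pair, with $u\ge7$, lies in $P(d,k)$ exactly when $k$ has no prime
factor below $v$ and $N/(X_du^2)<k\le N/(dv^2)$. It therefore accounts for
$c_vN+O_v(1)$ spare omissions, where
\[
c_v=\prod_{p<v}\Bigl(1-\frac1p\Bigr)
\sum_{d\in D}\max\Bigl(0,\frac1{dv^2}-\frac1{X_du^2}\Bigr).
\]
For $v=11$ the terms $d=2,10$ vanish, and for $13\le v\le31$ the sum over $d$
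equals $\frac{23}{10v^2}-\frac{557}{720u^2}$. We obtain
\[
\begin{array}{c|ccccccc}
v&11&13&17&19&23&29&31\\ \hline
\lfloor10^6c_v\rfloor&1002&1499&648&666&377&208&232
\end{array}
\]
and these seven values of $c_v$ add up to more than $0.0046$. Adding the spare
and non-spare omissions proves the proposition.
\end{proof}

Information about $\tau_3$ can be used as in \cite{McNew}. Suppose that
$t_1<t_2<\cdots$ are $3$-smooth with $\tau_3(t_i)\ge i$, and list the numbers
$5^jt_i$, $j\ge0$, as $u_1<u_2<\cdots$. Separating the powers of $5$ gives
$\tau_5(x)\ge\sum_{j\ge0}\tau_3(x/5^j)$. Hence
\begin{equation}\label{lift}
\tau_5(u_i)\ge i,\qquad\text{and}\qquad
\frac4{15}\sum_i\frac1{u_i}=\frac13\sum_i\frac1{t_i}.
\end{equation}

McNew's first two searches \cite[Section 4]{McNew} found that
$\tau_3(t_i)=\tau_5(w_i)=i$ for $1\le i\le36$, where
\begin{equation}\label{data}
\begin{aligned}
(t_i)={}&4,9,16,18,32,36,64,81,96,128,144,192,243,256,288,\\
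&384,486,512,576,729,864,972,1024,1296,1458,1728,\\
&1944,2048,2304,2592,3072,3888,4096,4374,5184,5832;\\
(w_i)={}&4,9,16,18,20,25,32,36,50,60,64,75,80,96,100,\\
&108,128,144,150,160,192,200,225,240,243,256,\\
&300,320,324,384,400,432,480,500,512,540.
\end{aligned}
\end{equation}
We have not repeated these computations. They are used only in the next
theorem.

\begin{theorem}
The values \eqref{data} imply that $\al<0.7712$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{primes} to $w_1,\dots,w_{36},u_{37},u_{38},\dots$. This
sequence is obtained from $(u_i)$ by replacing the first row below with the
second:
\begin{gather*}
45,81,90,180,288,405,450,486,576,640,720,729,\\
25,50,60,75,108,150,200,240,300,324,432,540.
\end{gather*}
The replacement raises the sum of the reciprocals by more than $0.05816$.
Since $\sum 1/t_i>0.6262$, we conclude from \eqref{lift} that
\[
\al<1-\tfrac13(0.6262)-\tfrac4{15}(0.05816)-0.0046<0.7712.\qedhere
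\]
\end{proof}

The following bound needs no search. It is not used in proving
Theorem~\ref{main}.

\begin{theorem}
Independently of \eqref{data}, we have $\al<0.8$.
\end{theorem}

\begin{proof}
We show that $\tau_3$ is at least $1,2,\dots,8$ at $4,9,16,18,32,36,64,81$
respectively. The first two cases follow from $(1,2,4)$ and from the disjoint
pair $(1,3,9)$, $(2,4,8)$. Deleting one number lowers $\tau$ by at most one, so
the cases $16$ and $32$ follow from the cases $18$ and $36$. Let $B$ be a
smallest set meeting every progression of $3$-smooth numbers up to $x$. Square
brackets mark terms already known to lie outside $B$.

\emph{The case $x=18$.} If $12\in B$, then $(1,3,9)$, $(2,6,18)$, $(4,8,16)$
require three more members. Otherwise $(1,2,4)$, $(3,6,[12])$, $(8,[12],18)$,
$(9,[12],16)$ require four.

\emph{The case $x=36$.} Suppose that $|B|\le5$. By the previous case, dilated
by $2$, at least four members are even. In view of $(1,3,9)$ and $(3,9,27)$,
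exactly four are even and the fifth is $3$ or $9$. The progressions
\[
([1],2,4),\quad([1],6,36),\quad(12,18,[27]),\quad(8,16,32)
\]
use up the four even members, so $24\notin B$. In the same way
\[
([1],2,4),\quad(6,12,[24]),\quad(16,[24],36),\quad(18,[24],32)
\]
show that $8\notin B$. Any two neighbors in the cycle $2,4,16,36,6,12,18,32$
form a progression with one of $1,8,24,27$. So the even members are
$\{2,16,6,18\}$ or $\{4,36,12,32\}$. The first choice misses $(4,12,36)$ and
the second misses $(2,6,18)$.

\emph{The case $x=64$.} If $|B|\le6$, then $B\subset[1,36]$ by the previous
case. The progressions
\[
(36,[48],[64]),\quad(3,12,[48]),\quad(6,18,[54]),\quad(9,24,[64]),\quad(16,32,[64])
\]
require five members, and $(1,8,[64])$, $(1,2,4)$, $(2,4,8)$ require two more.

\emph{The case $x=81$.} If $|B|\le7$, then $B\subset[1,64]$. The progression
$(64,[72],[81])$ gives $64\in B$, and the other six members are at most $36$.
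But seven such members are required by
\begin{gather*}
(32,[48],[72]),\quad(36,[54],[81]),\quad(2,12,[72]),\quad(8,24,[72]),\\
(6,18,[54]),\quad(9,27,[81]),\quad(1,4,16).
\end{gather*}

Now consider the progressions $(64h,72h,81h)$, where $h>1$ has the form $2^j$
or $3\cdot2^j$. Their terms exceed $81$. They are disjoint, because the
exponent of $3$ in a term determines its position in the triple. So our list
may be continued with the numbers $81h$ in increasing order. As
$1+\sum 1/h=8/3$, Proposition~\ref{primes} and \eqref{lift} give
\[
\al\le1-\frac13\Bigl(\frac14+\frac19+\frac1{16}+\frac1{18}+\frac1{32}
+\frac1{36}+\frac1{64}+\frac8{243}\Bigr)-0.0046<0.8.\qedhere
\]
\end{proof}

\section{Computing $\al$}\label{computing}

Like \cite{McNew,Divisor}, we study how an extremal function changes when one
integer is added. Those papers sum the increments as an infinite series. For
our purpose it is enough to observe that they are nearly periodic.

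\begin{theorem}\label{periodic}
Let $s\ge2$ be an integer. For each prime $p\le s$ let $q_p$ be the least power
of $p$ that is at least $s^2$, and put $M=\prod_{p\le s}q_p$. Then
\[
\Bigl|\al-\frac{g(M)}M\Bigr|\le\frac2s .
\]
\end{theorem}

\begin{proof}
Let $g_s(N)$ be the largest size of a subset of $\{1,\dots,N\}$ with no
progression inside a single $s$-fiber. Delete from such a set the numbers whose
rough part is not squarefree. What remains is progression-free, since
squarefree solutions of $ac=b^2$ have $a=b=c$. By \eqref{squares},
\begin{equation}\label{compare}
0\le g_s(N)-g(N)\le N/s .
\end{equation}

The maximum defining $g_s$ is taken separately in each fiber. Passing from
$n-1$ to $n=dm$ changes only the fiber of $m$, which becomes $m$ times the set
of $s$-smooth numbers up to $d$. Hence the increment
$g_s(n)-g_s(n-1)\in\{0,1\}$ depends only on the smooth part of $n$.

If no $q_p$ divides $n$, then $n,n+M,n+2M,\dots$ all have the same smooth part.
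This condition fails for at most $\sum_{p\le s}M/q_p\le M/s$ of the integers
$n\le M$. Therefore
\[
|g_s(jM)-jg_s(M)|\le jM/s\qquad(j\ge1).
\]
Together with \eqref{compare}, this shows that $g(jM)/(jM)$ is within $2/s$ of
$g(M)/M$. Since $g$ is nondecreasing, the same holds for every limit point of
$g(N)/N$, and so for $\al$ by Proposition~\ref{blocks}.
\end{proof}

\begin{corollary}
For $0<\epsilon<1$, an approximation to $\al$ with error at most $\epsilon$ can
be found in time $\exp\exp O(1/\epsilon)$. In particular, the time bound in
Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
Take $s=\lceil2/\epsilon\rceil$ in Theorem~\ref{periodic}, and find $g(M)$ by
testing every subset of $\{1,\dots,M\}$. This takes time $2^MM^{O(1)}$, and
$M\le s^{3\pi(s)}=e^{O(s)}$ by Chebyshev's estimate $\pi(s)=O(s/\log s)$. The
double logarithm of the bound in Theorem~\ref{main} is
$\epsilon^{-1}\log(2\log_2(1/\epsilon))+O(1)$, which exceeds any fixed multiple
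of $1/\epsilon$ once $\epsilon$ is small.
\end{proof}

\section{Open Questions}

The only use of a machine that remains in the proof of Theorem~\ref{main} is
the pair of lists \eqref{data}.

\begin{question}
Is there a proof of $\al<0.772059$ that can be checked by hand?
\end{question}

\end{document}
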